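\documentclass[12pt,journal,onecolumn]{IEEEtran}

\usepackage{amssymb,amsmath,amsfonts,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\ }}{\mbox{\,$\blacksquare$}\par\medskip}

\begin{document}

\title{Broadcasting with Harvested Energy: A Short Proof that the Cut-off Algorithm is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the problem of delivering given numbers of bits to two receivers in the least time, over a Gaussian broadcast channel whose transmitter runs on harvested energy. Yang, Ozel and Ulukus showed that the best off-line schedule follows the single-user power profile and splits it at a {\it cut-off} level, and they gave an algorithm that computes this schedule. We give a short, self-contained proof that their algorithm is feasible and optimal. One tangent-plane inequality and one summation by parts show that every cut-off policy is the unique fastest way to deliver its own bits. By continuity, every deliverable demand is met by such a policy. Each round of the algorithm then reads off either this whole policy or an initial piece of it. The proof uses no necessary conditions for optimality, no weighted-sum problem, and no single-user optimality theorem.
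\end{abstract}

\section{Introduction}

We consider a transmitter that holds $B_1$ bits for a stronger receiver and $B_2$ bits for a weaker one. Its energy arrives in known amounts at known times, and cannot be spent before it arrives. The goal is to choose the two rates, as functions of time, so that all bits are delivered as early as possible.

The single-user problem was solved by Yang and Ulukus \cite{yu}. The optimal power is an increasing staircase found by a minimum-slope rule, a form of the taut string of \cite{veinott,zm}. For two users, Yang, Ozel and Ulukus \cite{you} showed that the total power is the same staircase. The stronger user receives all the power up to a constant {\it cut-off} level, and the weaker user receives the excess. Their main theorem \cite[Theorem~1]{you} states that a recursive algorithm built on this structure is feasible and optimal. To reach it, they reduce to piecewise constant rates, show that the region of deliverable bit pairs is convex, and analyze the KKT conditions of a weighted-sum problem. They then transfer the result to the completion time problem, and bracket the unknown completion time between two auxiliary times.

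Antepli, Uysal-Biyikoglu and Erkal \cite{aue} treated the same problem independently, using exchange arguments and an iterative algorithm. Uniqueness results appear there and in \cite{eou}, and finite batteries are treated in \cite{oyu}. The shortest derivation of the cut-off structure that we know is due to Devillers and G\"und\"uz \cite{dg}; see also \cite{ty}. They maximize a weighted sum of the rates at each instant, in three ranges of the weights, and check that the maximum is concave in the total power. They then apply single-user theorems, for whose proofs they refer to \cite{zm}. This settles the weighted-sum problem with a fixed deadline. To obtain the theorem of \cite{you} from it, one must still find weights for the given demand, pass from deadlines to completion times, and analyze the algorithm.

In this paper, we start from an arbitrary cut-off policy and compare it directly with any competitor (Lemma~\ref{lem:key}). This one comparison replaces the reduction to constant rates, the convexity of the region, the weighted-sum problem and the single-user theory. The same lemma shows that cut-off policies meet every deliverable demand. We therefore have the optimal policy in hand before the algorithm starts. This shortens the analysis of the algorithm as well: we show directly that the first corner of the optimal staircase is among the points it inspects, so no upper bound on the completion time is needed.

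The policy and the algorithm are those of \cite{you}, and our contribution is only the proof. Its tools are classical. A tangent inequality followed by summation by parts is the usual proof of the majorization inequality for convex functions \cite{moa}. It amounts to weak duality with explicit multipliers, a method used for separable problems with similar constraints in \cite{ps}. Our multipliers correspond to those in the KKT system of \cite{you}.

\section{System Model and Problem Formulation}

The noise variances at the two receivers are $1$ and $\sigma^2>1$. Let
\[
f(p)=\tfrac12\log_2(1+p),\qquad F(p)=f(p/\sigma^2).
\]
If the total power is $p$ and user 1 is given $q\in[0,p]$, the rates on the boundary of the capacity region are
\begin{equation}\label{eq:rates}
r_1=f(q),\qquad r_2=F(p)-F(q).
\end{equation}
Solving for $p$, the power needed for the rate pair $r=(r_1,r_2)$ is
\begin{equation}\label{eq:g}
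g(r)=\left(4^{r_1+r_2}-1\right)+(\sigma^2-1)\left(4^{r_2}-1\right).
\end{equation}
This form shows that $g$ is strictly convex and strictly increasing in each rate, that $g(0)=0$, and that $r_1+r_2\le f(g(r))$.

Energy $E_k\ge0$ arrives at the {\it harvest instant} $s_k$, where $0=s_0<s_1<\cdots$ and $s_k\to\infty$. A finite list of harvests is padded with zeros. Time starts at the first nonzero harvest, so $E_0>0$. The energy harvested before time $t$ is
\[
H(t)=\sum_{k:\,s_k<t}E_k .
\]
The function $H$ is nondecreasing, and it is constant on each interval $(s_{k-1},s_k]$.

A {\it policy} is a measurable function $r:[0,\infty)\to[0,\infty)^2$. Policies that agree almost everywhere are identified. A policy is {\it feasible} if $\int_0^t g(r)\le H(t)$ for all $t$, and it {\it delivers} the pair $\int_0^T r$ by time $T$. Pairs are compared coordinatewise. We are given a demand $B=(B_1,B_2)\ne0$, which we assume to be {\it deliverable}, meaning that some feasible policy delivers it in finite time. A feasible policy is {\it optimal} if it delivers $B$ by the earliest possible time and is silent afterwards.

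\section{Characterizing $\mathcal{D}(T)$: Cut-off Policies for a Given $T$}

In this section, we fix $T>0$ and determine the {\it maximum departure region} $\mathcal D(T)$, the set of pairs that feasible policies deliver by time $T$. We first define the candidates.

\begin{Definition}
A staircase on $[0,T)$ is a function $P$ equal to $p_n$ on $[t_{n-1},t_n)$, where $0=t_0<\dots<t_N=T$ and $0<p_1<\dots<p_N$, such that $\int_0^tP\le H(t)$ on $[0,T]$, with equality at every $t_n$.
\end{Definition}

There is exactly one staircase, which we denote by $P^T$. Indeed, the definition forces the rule of \cite{yu}:
\[
p_n=\min_{t_{n-1}<t\le T}\frac{H(t)-H(t_{n-1})}{t-t_{n-1}},\qquad t_n=\text{the last minimizer}.
\]
Conversely, this rule produces a staircase. The last minimizer exists and is a harvest instant or $T$, because $H$ is constant on each $(s_{k-1},s_k]$. Also, $p_1>0$ because $E_0>0$, and $p_{n+1}>p_n$ because $t_n$ is the last minimizer. For later use, we record the case $n=1$:
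\begin{equation}\label{eq:first}
H(t)\ge p_1t\ \text{ on }[0,T],\quad\text{with equality at $t_1$ and strict inequality after $t_1$.}
\end{equation}

\begin{Definition}
For $c\ge0$, the cut-off policy $\pi(T,c)$ uses the rates (\ref{eq:rates}) with $p=P^T$ and $q=\min(P^T,c)$ on $[0,T)$, and is silent afterwards. The pair it delivers is denoted by $b(T,c)$.
\end{Definition}

A cut-off policy is feasible. Both of its rates are constant on each step and nondecreasing on $[0,T)$. The next lemma is the core of the paper.

\begin{Lemma}\label{lem:key}
If a feasible policy $r$ delivers at least $b(T,c)$ by time $T$, then $r=\pi(T,c)$ on $[0,T)$.
\end{Lemma}
\begin{Proof}
Write $r^*=\pi(T,c)$, $P=P^T$, $q=\min(P,c)$ and $d=r-r^*$. By (\ref{eq:g}), the gradient of $g$ at $r^*$ is $\lambda\cdot(1,\mu(q))$, where
\[
\lambda=4^{r_1^*+r_2^*}\ln4,\qquad \mu(q)=1+\frac{\sigma^2-1}{1+q}.
\]
At each time in $[0,T)$, we have
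\begin{equation}\label{eq:tangent}
\frac{g(r)-P}{\lambda}\ \ge\ d_1+\mu(q)\,d_2\ \ge\ d_1+\mu(c)\,d_2 .
\end{equation}
The first inequality says that $g$ lies above its tangent plane, and it is strict unless $d=0$. The second is an equality if $q=c$. If $q<c$, it holds because $\mu(q)>\mu(c)$ and $r_2^*=0$, so that $d_2\ge0$.

On the $n$th step, $1/\lambda$ is a constant $w_n$, and $w_1\ge\dots\ge w_N>w_{N+1}:=0$. Let $S_n=\int_0^{t_n}(g(r)-P)$. Then $S_0=0$, and $S_n\le0$ because $r$ is feasible and $\int_0^{t_n}P=H(t_n)$. Using the hypothesis, integrating (\ref{eq:tangent}), and summing by parts, we get
\[
0\le\int_0^T\big(d_1+\mu(c)d_2\big)\le\sum_{n=1}^Nw_n(S_n-S_{n-1})=\sum_{n=1}^N(w_n-w_{n+1})S_n\le0 .
\]
Hence equality holds in (\ref{eq:tangent}) almost everywhere, and $d=0$.
\end{Proof}

\begin{Corollary}\label{cor:opt}
No feasible policy delivers at least $b(T,c)$ by a time $U<T$, and $\pi(T,c)$ is the only optimal policy for the demand $b(T,c)$.
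\end{Corollary}
\begin{Proof}
Suppose that a feasible policy delivers at least $b(T,c)$ by a time $U\le T$, and switch it off at $U$. By Lemma~\ref{lem:key}, the result is $\pi(T,c)$, whose power is positive on $[0,T)$. Thus $U=T$.
\end{Proof}

\begin{Corollary}\label{cor:region}
$\mathcal D(T)=\{\rho\,b(T,c):0\le\rho\le1,\ 0\le c\le p_N\}$. In particular, $\mathcal D(T)$ is compact.
\end{Corollary}
\begin{Proof}
As $c$ runs from $0$ to $p_N$, the point $b(T,c)$ moves continuously from one axis to the other and avoids the origin. So every point of the quadrant has the form $\rho\,b(T,c)$ with $\rho\ge0$. If $\rho\le1$, the feasible policy $\rho\,\pi(T,c)$ delivers it. If $\rho>1$, it is not in $\mathcal D(T)$, by Lemma~\ref{lem:key}.
\end{Proof}

Thus the maximal points of $\mathcal D(T)$ are the points $b(T,c)$, and each is reached only by its cut-off policy. In particular, all of them use the same total power $P^T$. These are the two structural results of \cite{you}.

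\section{Minimizing the Completion Time: The Algorithm for a Given $(B_1,B_2)$}

In this section, we fix the demand and let $T$ vary. We first show that some cut-off policy meets the demand exactly.

\begin{Lemma}\label{lem:exist}
Every deliverable demand $B\ne0$ equals $b(T^*,c^*)$ for some $T^*>0$ and $c^*\ge0$.
\end{Lemma}
\begin{Proof}
Let $T^*=\inf\{T:B\in\mathcal D(T)\}$. For $0<\delta<1$, take a feasible policy that delivers $B$ by time $T^*+\delta$. By $r_1+r_2\le f(g(r))$ and Jensen's inequality, it sends at most $\delta f(H(T^*+1)/\delta)$ bits during $[T^*,T^*+\delta]$. This tends to $0$ with $\delta$. Hence $T^*>0$, and $B$ lies in the closed set $\mathcal D(T^*)$. By Corollary~\ref{cor:region}, $B=\rho\,b(T^*,c^*)$ with $0<\rho\le1$. If $\rho<1$, then $\pi(T^*,c^*)$ delivers at least $B$ before $T^*$, and lowering its rates delivers exactly $B$. This contradicts the choice of $T^*$.
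\end{Proof}

By Corollary~\ref{cor:opt}, $\pi(T^*,c^*)$ is the only optimal policy, and hence the only cut-off policy that delivers $B$. Its rates are nondecreasing, so every user with a positive demand finishes at $T^*$. It remains to show that the algorithm of \cite{you} finds this policy.

Let $h=F\circ f^{-1}$. For $T>0$, define
\[
A(T)=T\,g(B/T),\qquad C(T)=\int_0^TF(P^T),\qquad D(T)=C(T)-T\,h(B_1/T),
\]
and set $D(0)=0$. Here $A(T)$ is the energy needed to send $B$ in time $T$ at constant rates. With $c=f^{-1}(B_1/T)$, we have $D(T)=\int_0^T(F(P^T)-F(c))$, which is the quantity $D_2(T,c)$ of \cite{you}. If $c\le P^T$, it counts the bits of user 2 when user 1 is served at the constant power $c$. One round of the algorithm is as follows.

\medskip
\noindent{\bf Step 1.} Find the least $i\ge1$ with $A(s_i)\le H(s_i)$, and solve $A(\tilde T)=H(s_i)$. If the constant rates $B/\tilde T$ on $[0,\tilde T)$ are feasible, use them and stop.

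\smallskip
\noindent{\bf Step 2.} Otherwise, let $P_1=\min_{0<j<i}H(s_j)/s_j$, and let $s$ be any $s_j$ attaining this minimum.

\smallskip
\noindent{\bf Step 3.} Try $P_1$ as the power of user 1, who would then finish at $T_1=B_1/f(P_1)$.
\begin{itemize}
\item[(a)] If $D(T_1)\le B_2$, solve $D(T)=B_2$, use $\pi(T,f^{-1}(B_1/T))$, and stop.
\item[(b)] If $D(T_1)>B_2$, serve only user 1, at power $P_1$, on $[0,s)$. Start a new round at time $s$, with the demand $(B_1-sf(P_1),B_2)$ and the harvests from $s$ onwards.
\end{itemize}
\medskip

The equation in (a) is the fixed-point equation of \cite{you} for the cut-off $P_c$, written in the variable $T=B_1/f(P_c)$. Ties, which \cite{you} leaves open, are resolved as shown. The range $0<j<i$ in Step 2 is that of the single-user procedure \cite{yu}, which \cite{you} invokes at this point. The prose of \cite{you} describes it as the harvests before $\tilde T$. This is the same range when $\tilde T>s_{i-1}$, and Section~\ref{sec:ex} shows why the formal range is needed otherwise.

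We need two monotonicity facts. They also show that both equations can be solved by bisection.

\begin{Lemma}\label{lem:mono}
$A$ is continuous and strictly decreasing, with $A(0+)=\infty$. $D$ is strictly increasing on $(0,\infty)$.
\end{Lemma}
\begin{Proof}
If $\psi$ is convex and $\psi(0)=0$, then the chord slope $T\psi(1/T)$ is nonincreasing in $T$, and it is strictly decreasing if $\psi$ is strictly convex. Taking $\psi(x)=g(xB)$, which grows exponentially, gives the claims on $A$. The function $h$ is convex, since $h'(x)=4^x/(4^x+\sigma^2-1)$ increases, so $Th(B_1/T)$ is nonincreasing. Finally, $b(T,0)=(0,C(T))$, so $C$ is strictly increasing by Corollary~\ref{cor:opt}.
\end{Proof}

\begin{Theorem}\label{thm:main}
For every deliverable demand $B\ne0$, the algorithm stops after finitely many rounds. Its output is a feasible cut-off policy, and is the unique optimal policy. Moreover, in every round that reaches Step 3, the trial power $P_1$ is feasible on $[0,T_1)$ and does not exceed $P^{T_1}$ there.
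\end{Theorem}
\begin{Proof}
Let $r^*=\pi(T^*,c^*)$ be the optimal policy from Lemma~\ref{lem:exist}, with staircase $P$, levels $p_n$ and corners $t_n$, $1\le n\le N$. We show that the algorithm returns $r^*$, by induction on the number of harvest instants in $(0,T^*)$. We have $\int_0^{T^*}g(r^*)=H(T^*)$, and $r_2^*=F(P)-h(r_1^*)$ by (\ref{eq:rates}). So Jensen's inequality, for $g$ and for $h$, gives
\begin{align}
A(T^*)&\le H(T^*),&&\text{with equality if $N=1$,}\label{eq:JA}\\
B_2&\le D(T^*),&&\text{with equality if $r_1^*$ is constant on $[0,T^*)$.}\label{eq:JD}
\end{align}

{\it Step 1 returns $r^*$ or detects that $N\ge2$.} The function $A-H$ is strictly decreasing. By (\ref{eq:JA}), the index $i$ exists and $s_{i-1}<T^*$. By Lemma~\ref{lem:mono}, $\tilde T$ exists, is unique, and is at most $s_i$. If Step 1 stops, its output is feasible and spends $H(s_i)\ge H(\tilde T)$ at constant rates. It is then a one-step cut-off policy that delivers $B$, so it is $r^*$. If $N=1$, equality in (\ref{eq:JA}) gives $s_{i-1}<T^*\le s_i$. Then $H(s_i)=H(T^*)=A(T^*)$, so $\tilde T=T^*$ and Step 1 does stop. From now on, we assume that it does not stop, so that $N\ge2$.

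{\it Step 2 finds $p_1$.} The policy $r^*$ delivers $t_1r^*(0)$ by time $t_1$, and sends further bits afterwards. Therefore
\[
A(t_1)=t_1\,g(B/t_1)>t_1\,g(r^*(0))=H(t_1).
\]
So the harvest instant $t_1$ is one of $s_1,\dots,s_{i-1}$, all of which precede $T^*$. By (\ref{eq:first}), $P_1=p_1$ and $s\le t_1$.

{\it Step 3 decides whether $c^*\le P_1$.} Suppose that $c^*\le P_1$. Then $r_1^*$ is the constant $f(c^*)=B_1/T^*$, so $T_1\le T^*$. Lemma~\ref{lem:mono} and (\ref{eq:JD}) give $D(T_1)\le D(T^*)=B_2$, where the inequality is trivial if $T_1=0$. The algorithm takes branch (a), finds the unique root $T^*$, and returns $r^*$.

Suppose that $c^*>P_1$. Then $r_1^*=f(P_1)$ on $[0,t_1)$ and $r_1^*>f(P_1)$ on $[t_1,T^*)$. So $T_1>T^*$, and $D(T_1)>D(T^*)\ge B_2$. The algorithm takes branch (b), which agrees with $r^*$ on $[0,s)$. Since $H(s)=P_1s$, no energy is carried over at time $s$. Hence the rest of $r^*$ is a cut-off policy for the remaining harvests, and it delivers the remaining demand. Its power is positive, so this demand and the harvest at $s$ are both nonzero. It spans fewer harvest instants, so the later rounds return it by induction.

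{\it The trial power is feasible.} Since $f$ is concave, $f(0)=0$ and $P\ge P_1$, we have $r_1^*\le f(P)\le Pf(P_1)/P_1$. Integrating over $[0,T^*)$ gives $P_1T_1\le H(T^*)$. Together with (\ref{eq:first}), this shows that $P_1t\le H(t)$ for all $t\le T_1$. By the minimum-slope rule, $P^{T_1}\ge P_1$.
\end{Proof}

\section{Numerical Examples}\label{sec:ex}

We take $\sigma^2=2$, $s_k=k$, $E_0=1$, $E_1=18$, and no further energy. Then $g(r)=4^{r_1+r_2}+4^{r_2}-2$.

First, let $B=(3/2,1)$. We have $A(1)=34>1$ and $A(2)=8\sqrt2<19$, so $i=2$. The constant rates of Step 1 are infeasible, and Step 2 gives $P_1=1$ and $s=1$. Next, $T_1=3$ and $D(3)=\log_2(11/3)>1$, so user 1 alone is served on $[0,1)$. The remaining demand is $(1,1)$. Since $g(1,1)=18$, the second round stops in Step 1 and takes one unit of time. The output is $\pi(2,3)$, with total powers $1$ and $18$.

Next, let $B=(1,1)$. Now $A(1)=18$ lies between $H(1)=1$ and $H(2)=19$. Hence $i=2$ and $\tilde T<1$, and the constant rates are again infeasible. No harvest instant lies in $(0,\tilde T)$, so a minimum over those instants would be undefined. The range $0<j<i$ gives the correct value $P_1=1$.

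\section{Conclusions}

We gave a short proof that the algorithm of Yang, Ozel and Ulukus minimizes the completion time of the two-user energy harvesting broadcast channel. The comparison with other policies takes place once, in the inequality (\ref{eq:tangent}). It yields the single-user form of the total power, the cut-off rule, and uniqueness among all measurable policies. The algorithm is then verified by induction along the optimal policy, which also proves that it terminates.

\end{document}
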